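\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,stmaryrd,enumitem}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\lv}{\mathsf v}
\newcommand{\lc}{\mathsf c}
\newcommand{\ld}{\mathsf d}
\newcommand{\lm}{\mathsf m}
\newcommand{\op}[1]{\mathsf{#1}}
\newcommand{\Nat}{\op{Nat}}
\newcommand{\Ty}{\op{Ty}}
\newcommand{\El}{\op{El}\,}
\newcommand{\bx}{\op{box}\,}
\newcommand{\id}{\op{id}}
\newcommand{\sem}[1]{\llbracket #1\rrbracket}

\title{A Short Proof that Convertibility in \textsc{DeLaM} is Decidable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\textsc{DeLaM} is a dependent type theory whose meta-programs can quote, run and recurse on open code. Hu and Pientka proved that its convertibility problem is decidable. We give a shorter proof for the whole calculus. It interprets code by syntactic typing alone, and it asks only that the arguments of neutral terms have normal forms up to conversion. One Kripke logical relation then gives normalization, injectivity and consistency. One further induction shows that the convertibility algorithm is sound, complete and terminating.
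\end{abstract}

\section{Introduction}

Hu and Pientka~\cite{delam} obtain \textsc{DeLaM} by placing a layer of meta-programs above Martin-L\"of type theory (MLTT). Their main theorem says that a type-directed algorithm decides definitional equality, both in the MLTT layer and in the meta-layer. The conference version~\cite{popl} also proves this by Kripke logical relations. We know of no other proof, and our comparisons refer to the report~\cite{delam}.

That proof adapts the method of Abel, \"Ohman and Vezzosi~\cite{aov}, and two parts of it are expensive. First, the model stores semantic evidence at every node of every piece of code. This requires a semantic copy of the typing rules, a semantics of global contexts and substitutions, and two families of relations connected by a layering restriction lemma. Second, the model is parameterized by an abstract equivalence with many laws, and is instantiated twice. The second instance requires a proof that the algorithm is transitive and stable under conversion. We remove both parts.
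\begin{itemize}
\item \emph{Code needs no semantics.} The rules of MLTT do not mention meta-programs. We can therefore prove the fundamental theorem for MLTT derivations first, in the model of the whole calculus. From then on, all well-typed code is known to be safe to run. A contextual type simply contains the well-typed boxes, a global substitution need only be well typed, and recursion on code is justified by the size of the code.
\item \emph{The algorithm need not enter the model.} We relate two neutral terms when they have the same spine and their arguments are definitionally equal and normalizable \emph{up to conversion}. This relation is transitive and stable under conversion by its definition. Yet it suffices: it makes the recursive calls of the algorithm descend a well-founded order on conversion classes.
\end{itemize}

Several ingredients are borrowed. The clauses for MLTT follow~\cite{aov}, and we assign relations to types by an inductively defined graph, as Allen does~\cite{allen}. Storing code as syntax and evaluating it on demand already occurs in the normalization function for simply typed layered modal type theory~\cite{esop}. Normal forms up to conversion are familiar from reduction-free proofs~\cite{coquand}. Lennon-Bertrand~\cite{mlb} shows that injectivity properties and deep normalization suffice to certify a conversion checker. He obtains deep normalization by putting the algorithm into the logical relation, and notes that he found no satisfying way around this detour. Felicissimo, Lennon-Bertrand and Leray~\cite{fll} derive algorithmic from reduction-free normalization, for a theory without code, by rewriting. Our last induction resembles their Theorem~4.2, but the head inversion that it needs comes directly from the logical relation.

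No result of these papers is assumed below. A few rules printed in~\cite{delam} need repair for the algorithm to be complete; Section~\ref{sec:algo} lists the repairs.

\section{Dependent Layered Modal Type Theory}

We present the calculus of~\cite{delam} in a form that lets similar rules share a proof.

\subsection{Syntax and Judgments}

The layers are $\lv<\lc<\ld<\lm$, for variables, code, MLTT and meta-programs. The types and local contexts of layer $i$ live at layer $\lm$ if $i=\lm$, and at layer $\ld$ otherwise.

Levels $l$ are built from variables $\ell$ by $0$, $1+l$ and $l\sqcup l'$. The operation $\sqcup$ is associative, commutative and idempotent with unit $0$, successor distributes over it, and $\ell\sqcup(1+\ell)=1+\ell$. Let $|l|\in\mathbb N$ be the value of $l$ when all variables are $0$. The laws rewrite $l$ to $|l|\sqcup\bigsqcup(n_\ell+\ell)$, with each variable occurring at most once. Such an expression is determined by its values over $\mathbb N$. Equality of levels is thus decidable, and we identify equal levels. The extra symbol $\omega$ occurs only as the level of level-polymorphic function types.

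A \emph{sort} $J$ is a type, or is $@l$ (or $@\omega$), the sort of the types of that level. The judgments are
\[ w\vdash_i e:J \qquad\text{and}\qquad w\vdash_i e\approx e':J, \]
where the \emph{world} $w=L\mid\Psi;\Gamma$ consists of level variables, a global context and a local context. We suppress level annotations that typing determines, and treat names as de Bruijn indices.
\begin{itemize}
\item A local context is a \emph{base}, either $\cdot$ or a context variable $g$, followed by declarations $x:T$ with $T$ not of level $\omega$.
\item A \emph{classifier} is a pair $K=(\Delta\vdash J)$ that is well formed at layer $\ld$. We write $e:_jK$ if $e:J$ holds at layer $j$ in the local context $\Delta$.
\item A global context declares context variables and global variables $X:_jK$. Here $j\in\{\lc,\ld\}$ if $X$ stands for a type, and $j\in\{\lv,\lc\}$ if it stands for a term.
\item A local substitution $\delta:\Delta$ lists a term $\delta(x):T[\delta]$ for each $x:T$ in $\Delta$. If $\Delta$ has base $g$, the list starts with $\op{wk}_g$, and the ambient local context must also have base $g$.
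\end{itemize}
Equivalence extends entrywise to contexts, classifiers, local substitutions and worlds, with bases and lengths required to agree.

A \emph{substitution} $\rho=(\phi,\sigma,\delta)$ for $L\mid\Psi;\Gamma$ acts by $e[\rho]=e[\phi][\sigma][\delta]$. The part $\phi$ assigns levels. The part $\sigma$ sends each $g$ to a layer-$\ld$ context and each $X:_jK$ to some $e:_jK[\phi][\sigma]$. Finally $\delta:\Gamma[\phi][\sigma]$. We have $X^{\delta}[\sigma]=\sigma(X)[\delta[\sigma]]$, and $\op{wk}_g[\sigma]$ is the identity substitution on $\sigma(g)$. Local substitutions do not enter boxes, classifiers or the arguments of $\$$. We write $\rho\approx\rho'$ if both are well typed, agree on levels and on global variables of layers $\lv$ and $\lc$, and are equivalent elsewhere.

\subsection{Typing and Equivalence Judgments}

Each row below is a typing rule at layer $i$. A premise $\Xi\vdash\cdots$ extends the ambient world by $\Xi$. The upper block is available at layers $\lc,\ld,\lm$, and its first two rows also at $\lv$. The lower block is available only at $\lm$.
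\[\small
\begin{array}{lll}
\text{expression}&\text{premises}&\text{sort}\\\hline
x& x:T\in\Gamma& T\\
X^\delta& X:_j(\Delta\vdash J)\in\Psi;\ j\le i;\ \delta:\Delta& J[\delta]\\
\Nat&&@0\\
\Ty_l&&@(1+l)\\
\Pi^{l,l'}(x{:}S).T& S:@l;\ x{:}S\vdash T:@l'&@(l\sqcup l')\\
\op{El}^l\,t& t:\Ty_l&@l\\
\op{nat}&&\Ty_0\\
\op{ty}_l&&\Ty_{1+l}\\
\pi^{l,l'}(x{:}s).s'& s:\Ty_l;\ x{:}\El s\vdash s':\Ty_{l'}&\Ty_{l\sqcup l'}\\
\op{zero}&&\Nat\\
\op{succ}\,s& s:\Nat&\Nat\\
\op{rec}^l\,(x.M)\,s\,(x,y.s')\,t& t:\Nat;\ x{:}\Nat\vdash M:@l;\ s:M[\op{zero}/x];& M[t/x]\\
&x{:}\Nat,y{:}M\vdash s':M[\op{succ}\,x/x]&\\
\lambda^{l,l'}(x{:}S).s& S:@l;\ x{:}S\vdash s:T&\Pi^{l,l'}(x{:}S).T\\
(t:\Pi^{l,l'}(x{:}S).T)\,s& S:@l;\ x{:}S\vdash T:@l';\ t:\Pi(x{:}S).T;\ s:S& T[s/x]\\\hline
(a{:}D)\Rightarrow^l B& D;\ a{:}D\vdash B:@l&@l\text{ or }@\omega\\
\Lambda^l a.s& a{:}D\vdash s:B&(a{:}D)\Rightarrow^l B\\
t\mathbin{\$}e& t:(a{:}D)\Rightarrow^l B;\ e:D& B[e/a]\\
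\Box K& K&@0\\
\bx q& q:_\lc K&\Box K\\
\op{letbox}_{x.M}\,X\leftarrow(t:\Box K)\ \op{in}\ s& K;\ t:\Box K;\ x{:}\Box K\vdash M:@l;& M[t/x]\\
&X:_\lc K\vdash s:M[\bx X^\id/x]&\\
\op{elim}\,\vec M\,\vec b\,(t:\Box K)& K;\ t:\Box K;\ \text{motives; branches}& M\langle K,t\rangle
\end{array}
\]
The \emph{meta-domain} $D$ is $\op{Level}^n$ with $n>0$, $\op{Ctx}$, or a classifier $(\Delta\vdash@l)$. The binder $a:D$ declares $n$ level variables, a context variable, or a global variable of layer $\ld$. Correspondingly, an argument $e:D$ is a list of levels, a layer-$\ld$ context, or a type $e:_\ld D$. The level $\omega$ arises exactly when $D=\op{Level}^n$. We call $\Pi$ and $\Rightarrow$ types \emph{function types}, and use the common notation $(a{:}D)\to B$, $\lambda a.s$ and $t\cdot e$ for them. The rows whose expression contains $t$ are the \emph{eliminations}, and $t$ is their \emph{principal argument}.

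Every row also has as premises the formation of its world and of any function type or classifier it uses. Premises that are presuppositions of other premises do not affect derivability, and we choose them for convenience. The conversion rule replaces the type of a term by an equivalent one.

At layers $\lv$ and $\lc$, equivalence is syntactic identity. At layers $\ld$ and $\lm$, it is generated by symmetry, transitivity, conversion, congruence and computation. The congruence rule of a row has that row's premises for the left side. It also equates the subexpressions pairwise, in the worlds and sorts of the left side. The computation rules are
\begin{gather*}
(\lambda a.s)\cdot e\approx s[e/a]\qquad \lambda a.\,t\cdot a\approx t\quad(\eta)\qquad
\op{letbox}\,X\leftarrow\bx q\ \op{in}\ s\approx s[q/X]\\
\op{rec}\cdots\op{zero}\approx s\qquad \op{rec}\cdots(\op{succ}\,t)\approx s'[t/x,\ \op{rec}\cdots t/y]\\
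\El\op{nat}\approx\Nat\qquad \El\op{ty}_l\approx\Ty_l\qquad \El\pi(x{:}s).s'\approx\Pi(x{:}\El s).\El s'
\end{gather*}
and rule~\eqref{eq:elim} below. Their premises are those of the rows that type the redex. For $\eta$, they say that $t$ has a well-formed function type.

\subsection{Recursion on Code}

The recursor has two motives, one for types and one for terms:
\[
\ell,\ g,\ x{:}\Box(g\vdash@\ell)\vdash M_{\op{Typ}}:@l_1
\qquad
\ell,\ g,\ U:_\ld(g\vdash@\ell),\ x{:}\Box(g\vdash U^\id)\vdash M_{\op{Trm}}:@l_2 .
\]
We write $M\langle K,t\rangle$ for the appropriate motive, instantiated by the data of $K$ and by $t$.

There is one branch for each of the thirteen rows $F$ of the upper block other than $X^\delta$. It binds a list $\Theta_F$ consisting of variables for the levels of the row, a context variable $g$, and a layer-$\lc$ variable for each subexpression. The rows $x$ and $\lambda$ also bind a layer-$\ld$ variable for their type $T$, and the row $x$ binds a layer-$\lv$ variable for $x$ itself. Over $\Theta_F$, the row gives a generic code $P_F:_\lc K_F$ with immediate subcodes $P_j:_\lc K_j$. For example, omitting identity substitutions,
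\[
\Theta_\lambda=\ell,\ \ell',\ g,\ U_S:_\lc(g\vdash@\ell),\ U_T:_\ld(g,x{:}U_S\vdash@\ell'),\ u:_\lc(g,x{:}U_S\vdash U_T),
\]
and $P_\lambda=\lambda(x{:}U_S).u$ has subcodes $U_S$ and $u$. The premise for the branch is
\[ \Theta_F,\ (x_j:M\langle K_j,\bx P_j\rangle)_j\vdash b_F:M\langle K_F,\bx P_F\rangle . \]
Abbreviate $\op{elim}\,\vec M\,\vec b\,(t:\Box K)$ by $E(t:K)$. For every well-typed substitution $\theta$ for $\Theta_F$ such that $P_F[\theta]$ is headed by $F$,
\begin{equation}\label{eq:elim}
E(\bx P_F[\theta]:K_F[\theta])\ \approx\ b_F[\theta]\big[E(\bx P_j[\theta]:K_j[\theta])/x_j\big]_j .
\end{equation}

\section{Syntactic Properties of \textsc{DeLaM}}

\begin{lemma}[Structure]\label{lem:struct}\leavevmode
\begin{itemize}
\item Judgments are preserved by raising the layer, inserting declarations, applying a well-typed substitution, and passing to an equivalent world.
\item (Functionality) If $e:J$ and $\rho\approx\rho'$, then $e[\rho]\approx e[\rho']:J[\rho]$. For code $q$ we have $q[\phi][\sigma]=q[\phi][\sigma']$.
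\item (Presupposition) The world, the sort and the expressions of a derivable judgment are well formed.
\item (Inversion) If $e:J$, then the premises of the row of $e$ are derivable, and $J$ is equivalent to the sort of that row.
\end{itemize}
\end{lemma}
\begin{proof}
These are the usual inductions on derivations, ordered as in Harper and Pfenning~\cite{hp}.
\begin{enumerate}
\item Reflexivity, raising the layer, insertion, level substitution and local substitution hold rule by rule, because the rules are schematic and substitutions commute.
\item Local functionality is proved by induction on typing, applying the congruence rule of each row. Congruence is stated at the left side, so we need only that $\delta$ is well typed and entrywise equivalent to $\delta'$.
\item For global substitution, the new cases are the typing and congruence of $X^\delta$. Raise $\sigma(X)$ to the current layer and apply (1) or (2).
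\item Global functionality is proved like (2). The new case is
\[\sigma(X)[\delta[\sigma]]\approx\sigma'(X)[\delta[\sigma]]\approx\sigma'(X)[\delta[\sigma']],\]
which holds by (1) and (2). Code contains no layer-$\ld$ variable, and depends on $\sigma(g)$ only through its base and length. So $\sigma$ and $\sigma'$ act identically on code.
\item Between equivalent well-formed worlds, the identity is a well-typed substitution, by induction on their length and conversion.
\item For presupposition, the right side of a congruence is typed by its row, after converting its premises and sort by (2), (4) and (5). A contractum is typed by substitution, and an $\eta$-expansion by insertion.
\end{enumerate}
Inversion follows by stripping the final conversions from a derivation.
\end{proof}

\begin{lemma}[Injectivity of Meta-types]\label{lem:meta}
If $T\approx T'$ and one side is a $\Box$ or $\Rightarrow$ type, then both have the same former and equivalent constituents.
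\end{lemma}
\begin{proof}
By induction on the derivation. Universes contain no encodings of these types, so only congruence, symmetry and transitivity can apply.
\end{proof}

\section{Reduction and Convertibility}

\subsection{Weak Head Reduction}

Reduction $\rightsquigarrow$ is untyped. It applies the computation rules other than $\eta$ from left to right, without checking that annotations agree, and it reduces principal arguments. In $E(t:K)$ it first reduces the type in $K$, if there is one, to a weak head normal form $W$, and then reduces $t$. If the result is $\bx q$ with $q$ headed by $F$, it applies~\eqref{eq:elim} with $\theta$ read off from $q$ and $K$. The layer-$\ld$ variable receives $W$ in the row $x$, and the codomain of $W$ in the row $\lambda$.

The \emph{neutral} expressions $\nu$ are $x$, $X^\delta$, and the eliminations with neutral principal argument. The term $E(\bx X^\delta:K)$ is neutral too. In a neutral recursor, the type in $K$ must be reduced. A \emph{weak head normal form} (whnf) is a neutral or an expression that is not an elimination. Reduction is deterministic and whnfs do not reduce. We write $e\Downarrow v$ at sort $J$ if $e$ reduces to the whnf $v$ \emph{and} $e\approx v:J$.

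The last column of the table assigns a sort $\op{sort}(\nu)$ to a neutral in a given world. For $\nu\mathbin{\$}e$ we take $B[e/a]$, where $\op{sort}(\nu)=(a{:}D)\Rightarrow B$.

\begin{lemma}[Sorts of Neutrals]\label{lem:sort}
If $\nu:J$, then $\op{sort}(\nu)$ is defined and equivalent to $J$.
\end{lemma}
\begin{proof}
By inversion. For $\nu\mathbin{\$}e$, use induction, Lemma~\ref{lem:meta} and substitution.
\end{proof}

\subsection{Shapes and Components}

An \emph{object} is a derivable judgment $w\vdash_i e:J$ with $i\in\{\ld,\lm\}$. Two objects are \emph{equivalent} if they have the same layer and equivalent worlds, sorts and expressions. This is an equivalence relation by Lemma~\ref{lem:struct}.

Call a whnf \emph{rigid} if it is not an abstraction. The \emph{components} of a well-formed rigid expression form a list of objects. First come the components of its principal argument, if it has one. Then come its other subexpressions, in the order of the premises of its row, each with the world, layer and sort of its premise. A context, classifier or local substitution contributes its entries, and a box contributes nothing. For $\nu\mathbin{\$}e$, the domain $D$ is taken from $\op{sort}(\nu)$.

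The \emph{shape} is what remains when the components are replaced by holes. It records operators, head variables, levels, boxed code, and the bases and lengths of contexts. Equality of shapes is decidable.

\begin{lemma}[Components]\label{lem:comp}
Let $v$ and $v'$ be rigid, of the same shape, and well formed at the same layer in equivalent worlds.
\begin{enumerate}[label=(\roman*)]
\item If their components before position $n$ are pairwise equivalent, then their $n$-th components have equivalent worlds and sorts.
\item If all their components are pairwise equivalent, then $v\approx v'$ at every sort of $v$.
\end{enumerate}
\end{lemma}
\begin{proof}
By induction along principal arguments. Suppose the components of neutral principal arguments $\nu,\nu'$ have been matched. Then $\nu\approx\nu'$ by (ii), and $\op{sort}(\nu)\approx\op{sort}(\nu')$ by Lemma~\ref{lem:sort}. The world and sort of each further component are built by substitution from earlier components, the declaration of the head variable, or the domain of $\op{sort}(\nu)$. So (i) follows from Lemmas~\ref{lem:struct} and~\ref{lem:meta}. For (ii), apply the congruence rule and inversion; boxes of the same shape are identical.
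\end{proof}

\subsection{Convertibility Checking}\label{sec:algo}

Given $w\vdash_i e:J$ and $w\vdash_i e':J$ with $i\in\{\ld,\lm\}$, the algorithm proceeds as follows.
\begin{enumerate}
\item Reduce $e,e'$ to whnfs $v,v'$. If $J$ is a type, reduce it to a whnf $W$.
\item If $W=(a{:}D)\to B$, compare $v\cdot a$ with $v'\cdot a$ at $B$ in the world $w,a{:}D$.
\item Otherwise, reject unless $v$ and $v'$ are rigid and have the same shape. Compare their components from left to right, each pair in the world, layer and sort of its left member. Reject at the first failure, and accept if there is none.
\end{enumerate}
We write $w\vdash_i e\Longleftrightarrow e':J$ if it accepts.

\begin{remark}
This is the convertibility judgment of~\cite{delam}, with the rules for neutrals unrolled along the spine. Those rules infer $\op{sort}(\nu)$ and check that it reduces to the expected former. On well-typed input this check succeeds, by Lemma~\ref{lem:sort} and Corollary~\ref{cor:inv}.

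We have repaired the following slips in the printed rules.
\begin{itemize}
\item They omit the comparison of neutrals at $\Ty_l$, so that literally $x:\Ty_0$ is not convertible with itself. They also do not reduce the argument of $\op{succ}$ before comparing it.
\item Some comparison rules and redexes require an annotation to be identical to a type or context to which it is only equivalent. We drop these tests.
\item A recursor is listed as neutral even when its annotation still reduces.
\item The equations for $\op{El}$ are not restricted to layers $\ld$ and $\lm$, although the report requires code to be static.
\item Some indices are misprinted, notably in the branch types, which we generate from the table.
\end{itemize}
\end{remark}

\section{Logical Relations for \textsc{DeLaM}}

Fix an ambient layer $k\in\{\ld,\lm\}$. This section applies first to $k=\ld$, where no meta-types occur, and then to $k=\lm$. In the second reading we use Corollary~\ref{cor:inv} for layer $\ld$. We write $w'\ge w$ if the well-formed world $w'$ arises from $w$ by inserting declarations.

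\subsection{Normalization up to Conversion}

The \emph{normalizable} objects are defined inductively. An object is normalizable if it is \emph{equivalent} to
\begin{enumerate}[label=(N\arabic*)]
\item a rigid type with normalizable components;
\item a rigid term with normalizable components, whose type is a whnf but not a function type; or
\item a term $t:(a{:}D)\to B$ such that $t\cdot a:B$ is normalizable in the world extended by $a:D$.
\end{enumerate}
The \emph{height} of a normalizable object is the least height of such a derivation. Equivalent objects have the same height.

For well-formed rigid expressions in a world $w$, we write
\[
v\simeq v'\quad\text{if they have the same shape and their components are pairwise equivalent and normalizable.}
\]
This is a partial equivalence relation (PER), and it implies $v\approx v'$ by Lemma~\ref{lem:comp}. Inserting declarations commutes with taking components, so by induction it preserves normalizability and $\simeq$.

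\subsection{The Kripke Logical Relation}

By recursion on $n\le\omega$, we define a partial assignment of a relation $\sem{T}^n_w$ on terms to each type $T$. It determines a relation on types:
\[
T\sim^n_wT'\quad\text{if}\quad T\Downarrow W,\ \ T'\Downarrow W',\ \ W\simeq W',\ \text{ and }\sem T^n_{w'}=\sem{T'}^n_{w'}\text{ for all }w'\ge w,
\]
both sides of the last equation being defined. For a meta-domain $D$, let $\sem D_w$ be syntactic equivalence of arguments $e:D$.

For fixed $n$, the graph of the assignment is defined inductively. Suppose that $T\Downarrow W$ and $W\simeq W$. Then
\[
\sem T^n_w=\overline V:=\{(t,t')\mid t\Downarrow v,\ t'\Downarrow v',\ v\approx v'\text{, all at type }W\text{, and }(v,v')\in V\},
\]
where $V$ is given by the following clauses.
\begin{itemize}
\item If $W$ is neutral, $V$ consists of the neutrals $\nu\simeq\nu'$.
\item If $W=\Box K$, $V$ consists of the neutrals $\nu\simeq\nu'$ and the pairs $(\bx q,\bx q)$ with $q:_\lc K$.
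\item If $W=\Nat$, $V$ is the least relation containing the neutrals $\nu\simeq\nu'$, the pair $(\op{zero},\op{zero})$, and $(\op{succ}\,t,\op{succ}\,t')$ for all $(t,t')\in\overline V$.
\item If $W=\Ty_l$ with $|l|<n$, $V$ consists of the pairs $v\simeq v'$ with $\El v\sim^{|l|}_w\El v'$.
\item Let $W=(a{:}D)\to B$. Suppose that for all $w'\ge w$ the relation $\sem D^n_{w'}$ is defined, and that $\sem{B[e/a]}^n_{w'}$ and $\sem{B[e'/a]}^n_{w'}$ are defined and equal for all $(e,e')\in\sem D^n_{w'}$. Then $(v,v')\in V$ if, for all such $w',e,e'$,
\[(v\cdot e,\ v'\cdot e')\in\sem{B[e/a]}^n_{w'} .\]
For $\Pi$ types, this must hold for all annotations of the two applications whose domain and codomain are equivalent to $D$ and $B$.
\end{itemize}
The last clause quantifies over the relations assigned to $D$ and to the instances of $B$, so the graph occurs only positively. We omit $n$ when it is $\omega$.

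\begin{lemma}[Basic Properties]\label{lem:basic}\leavevmode
\begin{itemize}
\item The assignment is single-valued. If $\sem T^n_w$ is defined, it keeps its value when $n$ increases.
\item Each $\sem T_w$ is a PER, and so is $\sim^n_w$. If $\sem T_w$ is defined and $w'\ge w$, then $\sem T_{w'}$ is defined and contains it; likewise at each $n$.
\item (Expansion) If $e\rightsquigarrow^*e'$ and $e\approx e'$, then $e$ and $e'$ are interchangeable in these relations.
\end{itemize}
\end{lemma}
\begin{proof}
The first two items are inductions on the graph, with an inner induction for $\Nat$. Determinism of reduction selects a unique clause, and the universe clause does not depend on $n$. For symmetry at a function type, use the pair $(e',e)$ and the equality of the two codomain relations. For transitivity, use $(e,e)$ and $(e,e')$. The relation $\sim$ is a PER because $\simeq$ is. Expansion holds because $e$ and $e'$ have the same whnf, if any.
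\end{proof}

\begin{lemma}[Reflection and Escape]\label{lem:escape}
Let $\sem T_w$ be defined. Then $T$ is normalizable, and:
\begin{itemize}
\item if $\nu\simeq\nu'$ are neutrals of type $T$, then $(\nu,\nu')\in\sem T_w$;
\item if $(t,t')\in\sem T_w$, then $t:T$ is normalizable.
\end{itemize}
\end{lemma}
\begin{proof}
The type is normalizable by (N1). We prove both items by induction on the graph. For neutral and contextual types they are immediate, and for $\Nat$ escape is an inner induction. For $\Ty_l$, escape is (N2). Reflection holds there because $\El\nu\simeq\El\nu'$ are equivalent neutral types, and so receive the same relations.

Let $W=(a{:}D)\to B$. For reflection, take $(e,e')\in\sem D_{w'}$. We claim $\nu\cdot e\simeq\nu'\cdot e'$. The annotations are equivalent to components of $W$, and so are normalizable. If $D$ is a type, $e$ is normalizable by escape at $D$. Otherwise $e$ contributes only layer-$\ld$ components, which are normalizable by Corollary~\ref{cor:inv}. Now reflect at $B[e/a]$.

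For escape, a fresh variable $a$ is related to itself in $\sem D$, by reflection if $D$ is a type. Let $t\Downarrow v$. Escape at $B$ shows that $v\cdot a$ is normalizable, and (N3) applies.
\end{proof}

\subsection{Semantic Judgments and the Fundamental Theorem}

Let $w_0=L\mid\Psi;\Gamma$ be a world of layer $i\in\{\ld,\lm\}$ with $i\le k$. Consider layer-$k$ substitutions $\rho=(\phi,\sigma,\delta)$ and $\rho'=(\phi,\sigma',\delta')$ for $w_0$ in a world $w$. We write $\rho\sim\rho'$ if $\rho\approx\rho'$ and, for all corresponding declarations $x:A$ in $\Gamma[\phi][\sigma]$ and $x:A'$ in $\Gamma[\phi][\sigma']$,
\[ A[\delta]\sim_wA'[\delta']\qquad\text{and}\qquad(\delta(x),\delta'(x))\in\sem{A[\delta]}_w . \]
When $i=\ld$, we also require $\phi,\sigma,\sigma'$ to be identities; the level and global contexts of $w$ then extend $L$ and $\Psi$. No semantic condition is placed on $\sigma$ or $\sigma'$. The relation $\sim$ on substitutions is a PER and persists in larger worlds.

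A layer-$i$ judgment $e\approx e':J$ in $w_0$ is \emph{valid} if, for all $\rho\sim\rho'$,
\begin{itemize}
\item $e[\rho]\sim e'[\rho']$, when $e$ and $e'$ are types;
\item $J[\rho]\sim J[\rho']$ and $(e[\rho],e'[\rho'])\in\sem{J[\rho]}$, when they are terms.
\end{itemize}
A typing judgment is valid if its reflexive equation is.

The recursor needs one lemma, used only when $k=\lm$. Let $q:_\lc K$ be headed by a row $F$ that has a branch. A \emph{match} for $q$ at $K$ is a well-typed $\theta$ with $P_F[\theta]=q$ and $K_F[\theta]\approx K$.

\begin{lemma}[Matching]\label{lem:match}
Any two matches for $q$ at $K$ are equivalent. The substitution chosen when reducing $E(\bx q:K)$ exists and is a match.
\end{lemma}
\begin{proof}
Inversion gives a match $\theta_0$ that sends $g$ to the context of $K$. Every match takes its subcodes from $q$, its levels from $q$ and $K$, and a context equivalent to that of $K$. Only the layer-$\ld$ type in the rows $x$ and $\lambda$ remains.

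By Corollary~\ref{cor:inv} at layer $\ld$, the type in $K$, if there is one, reduces to an equivalent whnf $W$. In the row $x$, every match assigns a type equivalent to $W$. In the row $\lambda$, every match $\theta$ satisfies $W\approx\Pi(x{:}\theta(U_S)).\theta(U_T)$. By the same corollary, $W$ is a $\Pi$ type with domain equivalent to $\theta(U_S)$ and codomain equivalent to $\theta(U_T)$. So all matches are equivalent. The chosen substitution differs from $\theta_0$ by at most one equivalent type, and is therefore a match.
\end{proof}

\begin{theorem}[Fundamental]\label{thm:fund}
For $\ld\le i\le k$, every derivable typing or equivalence judgment of layer $i$ is valid.
\end{theorem}
\begin{proof}
We treat $i=\ld$ before $i=\lm$, each by induction on derivations. A typing rule is the diagonal case of its congruence rule. Fix $\rho\sim\rho'$. For corresponding subexpressions $e,e'$ of the two sides, write $e_1=e[\rho]$ and $e_2=e'[\rho']$. The syntactic equations needed below, including those for expansion, all come from the rules and Lemma~\ref{lem:struct}.

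Symmetry, transitivity and conversion follow from the PER properties. The rule for $x$ holds by definition. The other cases use two observations.

\smallskip\noindent\textbf{(A)} If $K\approx K'$, then $\Box K\sim\Box K'$, because layer-$\ld$ components are normalizable. Hence, if $(t,t')\in\sem{\Box K}$, the motive premises of a recursor give $M_1\langle K,t\rangle\sim M_2\langle K',t'\rangle$: extend $\rho,\rho'$ by the data of $K,t$ and $K',t'$. Similarly, the motives of $\op{letbox}$ and $\op{rec}$ send related terms to related types.

\smallskip\noindent\textbf{(B)} Suppose the two instantiated sides of a congruence, other than for a variable, are rigid and their principal arguments, if any, are related by $\simeq$. Then the two sides are related by $\simeq$. Their remaining components are equivalent by the premises, so we only check normalizability. For a layer-$\ld$ component in a layer-$\lm$ rule, this is Corollary~\ref{cor:inv}. For any other component, extend $\rho,\rho'$ by fresh variables for the binders of its premise, and apply the induction hypothesis and escape. The extended substitutions are related by reflection. Indeed, the type of each local binder is $\Nat$, is given or decoded from an earlier premise, or is covered by (A).

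\begin{itemize}[label=Case,leftmargin=3em]
\item $X^\delta$, with $X:_j(\Delta\vdash J)$. Let $\gamma,\gamma'$ be the two local substitutions after applying $\rho,\rho'$. For each entry $x:A$ of $\Delta[\phi][\sigma]$, we have $(\gamma(x),\gamma'(x))\in\sem{A[\gamma]}$. This comes from a premise, or from $\rho\sim\rho'$ if the entry belongs to some $\sigma(g)$.

Each $A$ is a valid layer-$\ld$ type, by the induction hypothesis if $i=\ld$ and by the completed first pass if $i=\lm$. Induction along the context therefore gives $(\id,\id,\gamma)\sim(\id,\id,\gamma')$. If $J$ is a type, then $J[\phi][\sigma]\approx J[\phi][\sigma']$ is valid for the same reason. The diagonal instance of this argument thus gives the condition on the sort.

If $i=\ld$, escape gives $X^\gamma\simeq X^{\gamma'}$. We conclude by reflection, or by the clause for neutral types. If $i=\lm$, then $\sigma(X)\approx\sigma'(X)$ is derivable at layer $\ld$, after raising the layer if $X$ stands for code. It is valid by the first pass, so it relates $\sigma(X)[\gamma]$ to $\sigma'(X)[\gamma']$, as required.

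\item $\Nat$, $\Ty_l$, $\op{zero}$, $\op{succ}$, $\Box K$ and $\bx q$. These follow from the definitions and (A). For a box, the two substituted codes are identical and well typed by Lemma~\ref{lem:struct}.

\item Function types. The domains $D_1,D_2$ have the same relation in every $w'\ge w$. For related arguments $(e,e')$, we have $(\rho,e/a)\sim(\rho',e'/a)$, and so $B_1[e/a]\sim B_2[e'/a]$. Using also $(e,e)$ and $(e',e')$, all four instances of $B_1,B_2$ have the same relation. The function clause thus applies to both types and gives the same result. Finish by (B).

\item $\El t$. If $(t_1,t_2)\in\sem{\Ty_{l[\phi]}}$, expansion gives $\El t_1\sim^{|l[\phi]|}\El t_2$.

\item $\op{nat}$, $\op{ty}_l$ and $\pi$. The two sides are related by $\simeq$, by (B). Their decodings reduce to $\Nat$, a universe, or a $\Pi$ type. The first two are interpreted at the required $n$, since $|1+l|=1+|l|$. For $\Pi$, the previous case relates the decoded domains at $|l[\phi]|$ and the decoded codomains at $|l'[\phi]|$. The argument for function types then applies with $n=|(l\sqcup l')[\phi]|$.

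\item Abstraction. The type is valid by its formation premises. For related $(e,e')$, the two applications reduce to $s_1[e/a]$ and $s_2[e'/a]$. These steps are equations for every permitted annotation, by congruence and $\beta$. The reducts are related by the induction hypothesis, so expansion applies.

\item Application. The arguments are related by the induction hypothesis, or syntactically for a meta-domain. The type is valid by the premise on $B$. Reduce the functions to whnfs, and apply the function clause and expansion.

\item $\op{rec}$, $\op{letbox}$ and $\op{elim}$. The type is valid by (A). We show that the two eliminators send any related principal arguments to related results. For $\op{elim}$ we show this for all annotations $K\approx K'$, whose types reduce to equivalent whnfs by Corollary~\ref{cor:inv}. By (A) and expansion, we may assume the principal arguments are whnfs. If the results are neutral, use (B) and reflection. This includes $\op{elim}$ on $\bx X^\delta$. Otherwise:
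\begin{itemize}
\item For $\op{rec}$, use induction on the relation for $\Nat$. At $\op{zero}$, apply the base premise. At $\op{succ}$, extend $\rho,\rho'$ by the predecessors and the recursive calls, which are related by the inner induction hypothesis, and apply the step premise.
\item For $\op{letbox}$, both arguments are $\bx q$ with $q$ well typed. Then $(\rho,q/X)\sim(\rho',q/X)$, and the premise for the body applies.
\item For $\op{elim}$, both arguments are $\bx q$, and we use induction on the size of $q$. Let $\theta,\theta'$ be \emph{any} matches for $q$ at $K$, so that $\theta\approx\theta'$. The codes $P_j[\theta]=P_j[\theta']$ are smaller than $q$, so the recursive calls in~\eqref{eq:elim} are related. Extend $\rho,\rho'$ by $\theta,\theta'$ and these calls; the extensions are related by (A). The branch premise relates the two right sides of~\eqref{eq:elim} at $M_1\langle K_F[\theta],\bx q\rangle$. This type has the same relation as $M_1\langle K,\bx q\rangle$, by (A). Lemma~\ref{lem:match} lets us take for $\theta,\theta'$ the matches chosen by reduction.
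\end{itemize}
In each case we conclude by expansion.

\item Computation rules other than $\eta$. The redex is valid by the preceding cases. Under $\rho'$ it reduces to the contractum, so expansion applies. For~\eqref{eq:elim}, reduction may choose a match other than the one in the rule. We have just shown that any two matches give related results.

\item $\eta$. Applied to $e$, the term $(\lambda a.\,t\cdot a)[\rho]$ reduces to $t[\rho]\cdot e$. For related $(e,e')$, this is related to $t[\rho']\cdot e'$ because $t$ is valid. Conclude by expansion.\qedhere
\end{itemize}
\end{proof}

\begin{corollary}[Normalization and Head Inversion]\label{cor:inv}
Let $w\vdash_k e\approx e':J$. Then $e$ is normalizable, and $e\Downarrow v$ and $e'\Downarrow v'$ for some $v,v'$. Moreover $v\simeq v'$, unless $J$ reduces to a function type. If $J$ reduces to a neutral type, then $v$ is neutral.
\end{corollary}
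\begin{proof}
The identity substitution of $w$ is related to itself. This follows by induction on the local context, using Theorem~\ref{thm:fund} for each declared type and reflection for each variable. Apply the theorem to the identity, and use the definition of the relation and escape. At $\Nat$, escape gives $\op{succ}\,t\simeq\op{succ}\,t'$ for related $t,t'$.
\end{proof}

\section{Consequences and Decidability of Convertibility}

\begin{lemma}[Injectivity of Type Constructors]\label{lem:inj}
At layers $\ld$ and $\lm$, equivalent types in whnf have the same shape and equivalent components. The same holds for equivalent whnfs of type $\Ty_l$.
\end{lemma}
\begin{proof}
This is a special case of Corollary~\ref{cor:inv}.
\end{proof}

\begin{lemma}[Consistency]
No term $t$ satisfies $\ell\mid\cdot\,;\cdot\vdash_\lm t:\Pi(x{:}\Ty_\ell).\El x$.
\end{lemma}
\begin{proof}
Otherwise $t\cdot x$ reduces to a neutral of type $\El x$ in the local context $x:\Ty_\ell$. There are no global variables, so this neutral is a spine of eliminations on $x$. If the spine is empty, then $\Ty_\ell\approx\El x$. If not, inversion of its innermost elimination makes $\Ty_\ell$ equivalent to $\Nat$, a function type or a contextual type. Each possibility contradicts Lemma~\ref{lem:inj}.
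\end{proof}

\begin{theorem}[Soundness, Completeness and Decidability]
Let $i\in\{\ld,\lm\}$, and let $w\vdash_i e:J$ and $w\vdash_i e':J$ be two types or two terms. The algorithm terminates on them, and
\[ w\vdash_i e\Longleftrightarrow e':J\quad\text{if and only if}\quad w\vdash_i e\approx e':J . \]
In particular, convertibility and definitional equality are decidable.
\end{theorem}
\begin{proof}
By Corollary~\ref{cor:inv}, the object $e:J$ is normalizable. We use induction on its height, for both layers at once. Let $e_0:J_0$ be the equivalent object in the last step of a derivation of least height.

Step~1 terminates, with $e\approx v$ and $e'\approx v'$, by Corollary~\ref{cor:inv}. If $J$ is a type, then $W$ and $J_0$ have the same shape and equivalent components, by Lemma~\ref{lem:inj}. So the last step is (N3) exactly when $W$ is a function type.
\begin{itemize}[label=Case,leftmargin=3em]
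\item $W=(a{:}D)\to B$. The object $v\cdot a$ is equivalent to $e_0\cdot a$, and so has smaller height. The recursive call terminates, and accepts exactly when $v\cdot a\approx v'\cdot a$. By congruence and $\eta$, this holds exactly when $v\approx v'$.

\item Otherwise. By Corollary~\ref{cor:inv}, $v$ and $v'$ are rigid and $v\simeq e_0$ in $w$. By Lemma~\ref{lem:comp}(i), the components of $e_0$ in $w$ are equivalent to those in its own world. Hence the components of $v$ have smaller height.

If $v$ and $v'$ differ in shape, the algorithm rejects, and $v\not\approx v'$ by the corollary. So suppose the shapes agree, and that the pairs of components before position $n$ have been accepted. They are equivalent by the induction hypothesis. By Lemma~\ref{lem:comp}(i), the $n$-th component of $v'$ is then well formed in the world and sort of the $n$-th component of $v$. Thus the induction hypothesis applies to the $n$-th call too, and that call terminates with the correct answer.

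If every call accepts, then $v\approx v'$ by Lemma~\ref{lem:comp}(ii). If one rejects, then $v\simeq v'$ fails, and so $v\not\approx v'$ by Corollary~\ref{cor:inv}.\qedhere
\end{itemize}
\end{proof}

\begin{thebibliography}{10}
\bibitem{aov} A. Abel, J. \"Ohman and A. Vezzosi. Decidability of conversion for type theory in type theory. \emph{Proc. ACM Program. Lang.} 2 (POPL), 2018.
\bibitem{allen} S. Allen. \emph{A Non-Type-Theoretic Semantics for Type-Theoretic Language}. PhD thesis, Cornell University, 1987.
\bibitem{coquand} T. Coquand. Canonicity and normalisation for dependent type theory. arXiv:1810.09367, 2018.
\bibitem{fll} T. Felicissimo, M. Lennon-Bertrand and Y. Leray. From reduction-free to algorithmic normalisation in dependent type theory. arXiv:2612.35042, 2026.
\bibitem{hp} R. Harper and F. Pfenning. On equivalence and canonical forms in the LF type theory. \emph{ACM Trans. Comput. Log.} 6(1), 2005.
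\bibitem{esop} J. Z. S. Hu and B. Pientka. Layered modal type theory: where meta-programming meets intensional analysis. \emph{ESOP}, 2024.
\bibitem{delam} J. Z. S. Hu and B. Pientka. DeLaM: a dependent layered modal type theory for meta-programming. arXiv:2404.17065, 2024.
\bibitem{popl} J. Z. S. Hu and B. Pientka. A dependent type theory for meta-programming with intensional analysis. \emph{Proc. ACM Program. Lang.} 9 (POPL), 2025.
\bibitem{mlb} M. Lennon-Bertrand. What does it take to certify a conversion checker? \emph{FSCD}, 2025. arXiv:2502.15500.
\end{thebibliography}

\end{document}
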